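\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ANN}{\textsf{ANN}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}

\title{One Walk for Every Window:\\
Optimal Graphs for Range-Filtered Nearest-Neighbor Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points of doubling dimension $\delta$, each carrying a
numerical attribute. We construct a graph on these points, with
$\eps^{-O(\delta)} n\log n$ edges, that supports range-filtered
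search: for any query point and any range of attributes, one greedy
walk of $O(\log n)$ moves, which never leaves the range, finds a
$(1+\eps)$-approximate nearest neighbor within the range. The bounds
hold for worst-case attributes and do not depend on the spread. The
query time can be made $2^{O(\delta)}\log n+\eps^{-O(\delta)}$, as in
the unfiltered case. The size is optimal in $n$, since every greedy
index for this problem needs $\Omega(n\log n)$ edges, even on the
line. The construction extends to arbitrary families of filters. For
these, the worst-case size of an index is governed, up to logarithmic
factors in $n$ and the spread, by the number of pairs of points that
the filters can isolate.
\end{abstract}

\section{Introduction}

In \emph{filtered nearest-neighbor search}, one preprocesses a set $P$
of $n$ points in a metric space. A query specifies a point $q$ and a
\emph{filter} $S\subseteq P$, and asks for an approximate nearest
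neighbor (\ANN) of $q$ in $S$. In the basic case, every point has a
numerical attribute, such as a date or a price, and $S$ consists of
the points whose attribute lies in a query interval. Such a filter is
a \emph{window}.

Vector databases commonly answer \ANN{} queries by walking toward $q$
in a graph on $P$. Filters break this method, because the route to the
answer may use points that fail the filter. A separate graph for each
of the $\Theta(n^2)$ windows would restore it, but is far too
large. Can these graphs be chosen so that their union is small, while
each one is as fast and as accurate as an unfiltered graph? How small
can the union be? We answer both questions for doubling metrics.

\paragraph{Graphs without filters.}
Indyk and Xu \cite{IX23} proved that a variant of \textsf{DiskANN}
works in doubling metrics, with size and query time depending on the
spread $\Psi$ of $P$. Lu and Tao \cite{LT25} showed that
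$\Omega(n\log\Psi)$ edges can be necessary if the walk may start
anywhere. Har-Peled, Raichel and Robson \cite{HRR25} obtained linear
size, and $O(\log\Psi)$ query time, by starting at the first point of
a greedy permutation. Giliberti et al.\ \cite{GHSV26} reduced the
query time to $2^{O(\delta)}\log n+\eps^{-O(\delta)}$, using an
auxiliary data structure.

\paragraph{One graph for all windows.}
\textsf{SeRF} \cite{ZQZ24} overlays the graphs of all the windows, and
labels each edge with the windows that use it. Its size is
$O(n\log n)$ in the average case. \textsf{iRangeGraph} \cite{XGG24}
assembles a graph for the window, at query time, from graphs stored in
a segment tree. Zou et al.\ \cite{ZYL26} define a graph in which every
window induces a subgraph with monotone paths between its points, and
analyze its size and search cost in expectation. As far as we know, no
index of this kind has worst-case guarantees on size, query time and
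approximation together.

\paragraph{Many searches per query.}
Engels et al.\ \cite{ELY24} obtain worst-case guarantees by splitting
the window into $O(\log n)$ canonical pieces and searching each piece
separately. This multiplies both the space and the query time by
$\log n$, see Table~\ref{tab:results}. For points in $\mathbb{R}^d$,
with $d$ fixed, Bannister et al.\ \cite{BDG14} gave efficient window
data structures based on quadtrees. These rely on coordinates and are
not graph indexes.

\paragraph{Other filters.}
Dedicated graphs have been designed for disks in a geographic
attribute \cite{ZLDW26}, and for predicates on intervals
\cite{LYZ26}. Liang et al.\ \cite{LYZ26} leave a theoretical framework
for arbitrary predicates as future work.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|l|l|}
\hline
Size & Query time & Ref & Remark\\
\hline\hline
$O(n\log n\log\Psi)$ & $O(\log n\log^2\Psi)$ & \cite{ELY24}
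  & $O(\log n)$ separate walks.\\
\hline
$O(n\log n)$ & $O(\log^2 n)$ & \cite{ELY24} with \cite{GHSV26}
  & $O(\log n)$ separate searches.\\
\hline\hline
$O(n\log n)$ & $O(\log n)$ & Theorem~\ref{thm:main}
  & One greedy walk.\\
\hline
$\Omega(n\log n)$ & any & Theorem~\ref{thm:lower}
  & Lower bound for one greedy walk.\\
\hline
\end{tabular}
\caption{Worst-case bounds for graph-based $(1+\eps)$-\ANN{} search
with window filters, for constant $\eps$ and constant doubling
dimension.}
\label{tab:results}
\end{table}

\subsection*{Our results}

\begin{enumerate}[label=(\Roman*)]
\item \textsf{An index for windows.} There is a graph with
$\eps^{-O(\delta)}n\log n$ edges that contains, for every window, a
linear-size subgraph in which a greedy walk finds a $(1+\eps)$-\ANN{}
in $O(\log n)$ moves. Each move takes $\eps^{-O(\delta)}$ time. See
Theorem~\ref{thm:main}.

\item \textsf{A matching lower bound.} An index that answers window
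queries by a greedy walk inside the window needs $\Omega(n\log n)$
edges. This holds for equally spaced points on a line, whatever the
approximation factor and the query time. See Theorem~\ref{thm:lower}.

\item \textsf{Arbitrary filters.} Suppose that, in every subset $Y$ of
$P$, the filters isolate at most $\gamma|Y|$ pairs of points. Then
$\eps^{-O(\delta)}\gamma n\log n\log\Psi$ edges suffice, and the
factor $\gamma$ is necessary. This gives near-linear indexes for
disks, halfplanes and interval predicates. Two independent range
constraints, in contrast, can force $n^2/4$ edges. See
Theorem~\ref{thm:general}.
\end{enumerate}

We fix one hierarchy of cells and one random ranking of $P$. A filter
represents each cell by the point of smallest rank that passes the
filter, and connects the representatives of nearby cells. For a single
filter this is a net-tree spanner \cite{GGN06,HM06} with a particular
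choice of representatives. Random ranks play a similar role in treaps
\cite{SA96}, least-element lists \cite{Coh97} and metric skip lists
\cite{KR02}. Here they keep the walks short, and they make different
filters share their edges.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} defines the model. Section~\ref{sec:one}
builds the graph of a single filter, and Section~\ref{sec:windows}
combines these graphs over all windows. The lower bound is in
Section~\ref{sec:lower}, and general filters are treated in
Section~\ref{sec:general}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Metric spaces}

Throughout, $P$ is a set of $n\ge2$ points in a metric space $(U,d)$,
$\eps\in(0,1/2]$, and logarithms are binary. The \emph{spread} $\Psi$
is the ratio of the largest to the smallest distance between distinct
points of $P$. In bounds, we assume $\Psi\ge 2$. The set $P$ has
\emph{doubling dimension} at most $\delta\ge1$: every ball of $P$ is
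covered by $2^\delta$ balls of half its radius. This implies the
\emph{packing bound}: for $R\ge r$, a subset of $P$ with all pairwise
distances in $[r,R]$ has $(2R/r)^{O(\delta)}$ points. Query points are
arbitrary points of $U$. A point $p\in S$ is a \emph{$c$-\ANN{} of $q$
in $S$} if $d(q,p)\le c\min_{x\in S}d(q,x)$.

Running times refer to a word RAM with words of $\Omega(\log n)$
bits. Evaluating a distance, and arithmetic on distances, take
constant time. We assume that $\lfloor\log x\rfloor$, for a distance
$x$, fits in a word and is available in constant time. The bounds on
edges and moves do not use these assumptions.

\subsection{Filters and greedy indexes}

\begin{definition}
Let $q$ be a query point, and let $\theta\in(0,1]$. The \emph{greedy
walk} with threshold $\theta$ in a directed graph proceeds as
follows. At a vertex $v$, let $w$ be an out-neighbor closest to $q$.
If $w$ exists and $d(q,w)<\theta\,d(q,v)$, the walk \emph{moves} to
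$w$. Otherwise it stops and returns $v$.
\end{definition}

\begin{definition}
\label{def:index}
Let $\F$ be a family of nonempty subsets of $P$, called filters. A
\emph{$c$-approximate greedy index} for $(P,\F)$ consists of a
threshold, a directed graph $G$ on $P$, and, for each $S\in\F$, a
subgraph $G_S$ of $G$ with vertex set $S$ and a start vertex in
$S$. For every $q$ and $S$, the greedy walk in $G_S$ from the start
vertex must return a $c$-\ANN{} of $q$ in $S$. The \emph{size} of the
index is the number of edges of $G$.
\end{definition}

The definition allows $G_S$ to be the subgraph induced by $S$, to be
selected by edge labels, or to be assembled at query time. Our graphs
are undirected, and each of their edges stands for two directed ones.

For range filters, list $P$ from \emph{left} to \emph{right} by
attribute, breaking ties arbitrarily. A \emph{window} is a nonempty
set of consecutive points of this list. An interval of attributes is
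converted to a window by binary search.

\subsection{Background on net-trees}

Har-Peled and Mendel \cite{HM06} compute, in $2^{O(\delta)}n\log n$
expected time, a \emph{net-tree} of $P$. Its leaves are the points of
$P$, and every internal node has at least two children. A node $v$ has
a set $P_v$ of leaves below it, a center in $P_v$, and an integer
$\lambda(v)$ that is $-\infty$ at the leaves and strictly increases
toward the root. The set $P_v$ lies within distance
$2.2\cdot11^{\lambda(v)}$ of its center. If $v$ has parent $v'$, then
$P_v$ contains all points of $P$ within distance
$0.3\cdot 11^{\lambda(v')-1}$ of its center.

\begin{lemma}
\label{lem:cells}
For every integer $i$ there is a partition $\C_i$ of $P$ into
\emph{cells of level $i$}, with a center $c_A\in A$ for each
$A\in\C_i$, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $\C_i$ refines $\C_{i+1}$;
\item every $A\in\C_i$ has diameter at most $2^i$;
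\item every $A\in\C_i$ contains all points of $P$ within distance
$2^i/200$ of $c_A$.
\end{enumerate}
Fewer than $2n$ distinct sets occur as cells.
\end{lemma}
\begin{proof}
Let $\lambda$ be the largest integer with $5\cdot11^\lambda\le2^i$.
Take the sets $P_v$ with $\lambda(v)\le\lambda<\lambda(v')$, where the
second inequality is void for the root. Then (ii) follows from
$4.4\cdot11^\lambda\le2^i$, and (iii) follows from
$0.3\cdot11^\lambda>0.3\cdot2^i/55>2^i/200$.
\end{proof}

In particular, centers of level $i$ are more than $2^i/200$ apart.
Cells of low enough level are singletons, and $\C_i=\{P\}$ for large
$i$.

For $s\ge2$, the same paper computes a \emph{well-separated pair
decomposition} in $2^{O(\delta)}n\log n+s^{O(\delta)}n$ expected
time. This is a list of $s^{O(\delta)}n$ pairs $\{X,Y\}$ of subsets of
$P$, each subset given with one of its points. The diameters of $X$
and $Y$ are at most $d(X,Y)/s$, and any two distinct points of $P$ lie
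on opposite sides of some pair.

\subsection{Random ranks}

Assign the \emph{ranks} $1,\dots,n$ to the points of $P$ by a
uniformly random permutation, independently of the cells. A
\emph{record} of a sequence of distinct points is an entry whose rank
is smaller than the ranks of all previous entries.

\begin{lemma}
\label{lem:records}
Fix $M$ sequences, each consisting of distinct points of $P$. With
probability at least $1-1/(2n)$, each of them has $O(\log(nM))$
records.
\end{lemma}
\begin{proof}
The $j$th entry of a sequence is a record with probability $1/j$, and
these events are independent. Hence the number $X$ of records
satisfies $\Ex[2^X]\le\prod_{j=1}^n(1+1/j)=n+1$. By Markov's
inequality, $X\ge\log(2n(n+1)M)$ has probability at most $1/(2nM)$.
\end{proof}

\section{A graph for one filter via leaders}
\label{sec:one}

Everything in this section holds for an arbitrary ranking and an
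arbitrary nonempty $S\subseteq P$.

\subsection{The graph construction}

Fix a parameter $K\ge100$. A \emph{link of level $i$} is a pair of
cells $A,B\in\C_i$ with
\[
K2^i\le d(c_A,c_B)\le4K2^i .
\]
Links of different levels are considered different. The links depend
neither on the ranks nor on the filter.

\begin{observation}
\label{obs:links}
The links have the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\{A,B\}$ is a link of level $i$, $u\in A$ and $w\in B$, then
$K2^i/2\le d(u,w)\le5K2^i$. Thus two points lie on opposite sides of
at most four links.
\item Any two distinct points $u,w$ lie on opposite sides of a link
whose level $i$ satisfies $K2^i\le d(u,w)$.
\item A cell belongs to $K^{O(\delta)}$ links of any one level.
\end{enumerate}
\end{observation}
\begin{proof}
Replacing two points by the centers of their cells of level $i$
changes their distance by at most $2\cdot2^i$. This gives (a). It also
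gives (b), for the level with $1.5K2^i\le d(u,w)<3K2^i$. Part (c) is
the packing bound applied to the centers.
\end{proof}

If a cell $A$ meets $S$, its \emph{leader in $S$} is the point of
smallest rank in $A\cap S$. A point that leads its cell of level $i$
also leads its cell at every lower level.

The graph $G_S$ has one edge for each link whose two cells meet
$S$. This edge joins the two leaders, and its \emph{level} is the
level of the link. Edges from different links are kept as different
edges, even if they have the same endpoints. The start vertex is the
point of smallest rank in $S$.

\subsection{Analysis}

The size of $G_S$ is bounded by the charging used for the friend lists
of a greedy permutation \cite{HM06,HRR25}: a point pays only for
nearby points that survive to a scale at least as coarse as its own.

\begin{lemma}
\label{lem:linear}
The graph $G_S$ has at most $K^{O(\delta)}|S|$ edges. Equivalently, at
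most $K^{O(\delta)}|S|$ links have both cells meeting $S$.
\end{lemma}
\begin{proof}
For $u\in S$, let $h(u)$ be the largest level at which $u$ leads its
cell. It is an integer, except that $h(u)=\infty$ for the start
vertex. Charge an edge $uw$ with $h(w)\le h(u)$ to $w$, and put
$h=h(w)$. The level of the edge is at most $h$, so $d(u,w)\le5K2^h$.
Moreover, $u$ is the leader of a cell of level $h$, and the center of
this cell is within distance $(5K+1)2^h$ of $w$. By the packing bound
there are $K^{O(\delta)}$ such cells, and hence $K^{O(\delta)}$
choices of $u$. Each choice accounts for at most four edges.
\end{proof}

Fix a query point $q$. Let $t$ be a nearest neighbor of $q$ in $S$,
and let $\ell=d(q,t)$. A point $v\in S$ is \emph{ready} if it leads
its cell at every level $i$ with $K2^i\le2d(q,v)$. The start vertex is
ready for every $q$.

\begin{lemma}
\label{lem:step}
Let $v$ be ready, and let $w$ be a point closest to $q$ among $v$ and
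its neighbors in $G_S$. Put $L=d(q,v)$ and $L'=d(q,w)$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $v\ne t$, then $v$ has a neighbor $u$ that leads a cell
containing $t$ and satisfies $d(u,t)\le2L/K$. In all cases,
$L'\le\ell+2L/K$.
\item If $L'<L/12$, then $w$ is ready.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Assume $v\neq t$, as otherwise $L'=\ell$.
Observation~\ref{obs:links}(b) gives a link $\{A,B\}$ of level $i$,
with $v\in A$, $t\in B$ and $K2^i\le d(v,t)\le L+\ell\le2L$. Since $v$
is ready, it leads $A$. It is therefore adjacent to the leader $u$ of
$B$, and $d(u,t)\le2^i\le2L/K$. Finally,
$L'\le d(q,u)\le\ell+2L/K$.

(ii) Here $w\ne v$. Let $j$ be the level of an edge $vw$. Then
$5K2^j\ge d(v,w)\ge L-L'>11L'$. So every $i$ with $K2^i\le2L'$ is
smaller than $j$. As $w$ leads its cell of level $j$, it leads its
cell of level $i$.
\end{proof}

Let $N(t,S)$ be the number of distinct points that lead, in $S$, some
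cell containing $t$.

\begin{lemma}
\label{lem:far}
Consider a greedy walk in $G_S$ with threshold $\theta\ge1/12$,
starting at a ready vertex. After at most $N(t,S)$ moves, it is at a
ready vertex within distance $24\ell$ of $q$.
\end{lemma}
\begin{proof}
Let $v_0,v_1,\dots$ be the vertices visited, and put $L_j=d(q,v_j)$.
Suppose that $v_j$ is ready and $L_j>24\ell$. By Lemma~\ref{lem:step},
its best neighbor is within distance $L_j/24+L_j/50<L_j/12$ of $q$, so
the walk moves and $v_{j+1}$ is ready. Hence there is a first index
$k$ with $L_k\le24\ell$, and $v_0,\dots,v_k$ are all ready.

For $j<k$, let $u_j$ be the neighbor of $v_j$ provided by
Lemma~\ref{lem:step}(i). The walk chose $v_{j+1}$, so
$d(q,u_j)\ge L_{j+1}$. If $j+1<k$, it follows that
\[
d(t,u_j)\ge L_{j+1}-\ell>\tfrac{23}{24}L_{j+1}>\tfrac2K L_{j+1}
\ge d(t,u_{j+1}).
\]
Thus $u_0,\dots,u_{k-1}$ are distinct. Each leads a cell containing
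$t$, so $k\le N(t,S)$.
\end{proof}

\begin{lemma}
\label{lem:near}
Let $K=100/\eps$ and $\theta=1-\eps/4$. From a ready vertex within
distance $24\ell$ of $q$, the greedy walk makes at most two moves and
returns a $(1+\eps)$-\ANN{} of $q$ in $S$.
\end{lemma}
\begin{proof}
In the notation of Lemma~\ref{lem:step}, we have
$L'\le\ell+48\ell/K\le(1+\eps/2)\ell$. If the walk stops at once, then
$L\le L'/\theta\le(1+\eps)\ell$. Otherwise it moves to distance $L'$,
and later moves only decrease the distance. Two further moves would
bring the distance below $\theta^2(1+\eps/2)\ell\le\ell$, which is
impossible.
\end{proof}

\begin{observation}
\label{obs:chain}
The cells containing $t$ are nested. So $S$ can be listed, without
looking at the ranks, in such a way that each of these cells meets $S$
in a prefix. The leader of such a cell is a record of the list. Hence
$N(t,S)$ is at most the number of records in a sequence determined by
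$t$ and $S$.
\end{observation}

\section{An index for all windows}
\label{sec:windows}

Let $G$ be the union of the graphs $G_I$ over all windows $I$, built
from the same cells and the same random ranks. An edge of $G$ is
specified by its link and its two endpoints.

\subsection{The number of edges}

Write $[u,w]$ for the smallest window containing $u$ and $w$. A leader
in a window remains a leader in every smaller window containing it.
Therefore, for a link $\{A,B\}$, two points $u\in A$ and $w\in B$ form
an edge of $G$ exactly when they lead $A$ and $B$ in $[u,w]$.

The \emph{weight} of a link whose cells have sizes $\alpha\ge\beta$ is
$\beta\log(2\alpha/\beta)$.

\begin{lemma}
\label{lem:onelink}
The expected number of edges that a link contributes to $G$ is at most
eight times its weight.
\end{lemma}
\begin{proof}
Let $|A|=\alpha\ge\beta=|B|$. For $u\in A$ and $w\in B$, put
$a(u,w)=|A\cap[u,w]|$ and $b(u,w)=|B\cap[u,w]|$. As $A$ and $B$ are
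disjoint, the ranks order them independently. So $uw$ is an edge with
probability $1/(a(u,w)\,b(u,w))$. We sum this over the pairs with $u$
to the right of $w$. The other pairs are symmetric.

For $j\ge0$ and $w\in B$, let $X_j(w)$ be the set of points $u\in A$
to the right of $w$ with $2^j\le b(u,w)<2^{j+1}$. For fixed $w$, the
values $a(u,w)$ of these points are distinct positive integers. Since
$1+\frac12+\dots+\frac1x\le\log(1+x)$, their total contribution is at
most $2^{-j}\log(1+|X_j(w)|)$.

For fixed $u$, the values $b(u,w)$ of the points $w\in B$ to its left
are distinct. Hence $u$ lies in at most $2^j$ of the sets $X_j(w)$,
and $\sum_{w}|X_j(w)|\le2^j\alpha$. By concavity of the logarithm, the
sum is at most
\[
\sum_{j\ge0}2^{-j}\beta\log\Bigl(1+\frac{2^j\alpha}{\beta}\Bigr)
\le\beta\sum_{j\ge0}2^{-j}\Bigl(j+\log\frac{2\alpha}{\beta}\Bigr)
=2\beta+2\beta\log\frac{2\alpha}{\beta}
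\le4\beta\log\frac{2\alpha}{\beta}.\qedhere
\]
\end{proof}

Adding up the weights level by level would cost a factor of
$\log\Psi$. We avoid it by applying Lemma~\ref{lem:linear} to random
subsets of $P$, in the manner of Clarkson and Shor \cite{CS89}.

\begin{lemma}
\label{lem:weight}
The total weight of all links is $K^{O(\delta)}n\log n$. Consequently,
$G$ has $K^{O(\delta)}n\log n$ edges in expectation.
\end{lemma}
\begin{proof}
For each integer $0\le j\le\log(2n)$, let $R_j$ contain every point of
$P$ independently with probability $2^{-j}$. Consider a link $\{A,B\}$
with $|A|=\alpha\ge\beta=|B|$. If $\beta\le2^j\le2\alpha$, then $R_j$
meets $A$ with probability at least $1-e^{-1/2}>1/3$. Independently,
it meets $B$ with probability at least
$1-e^{-\beta/2^j}\ge\beta/2^{j+1}$. The number of such $j$ is at least
$\lfloor\log(2\alpha/\beta)\rfloor\ge\frac12\log(2\alpha/\beta)$.
Therefore
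\[
\beta\log\frac{2\alpha}{\beta}\le
12\sum_j2^j\Pr[R_j\text{ meets both }A\text{ and }B].
\]
Now sum over the links. By Lemma~\ref{lem:linear}, at most
$K^{O(\delta)}|R_j|$ links have both cells meeting $R_j$. The total
weight is thus at most
$12\sum_j2^jK^{O(\delta)}\,\Ex|R_j|=K^{O(\delta)}n\log n$.
\end{proof}

\subsection{Answering queries}

The start vertex of a window is found in constant time from a standard
range-minimum table on the ranks, of size $O(n\log n)$. It remains to
find the edges of $G_I$ at a vertex without scanning the edges of
other windows.

Label each edge $e=uw$ with the largest window $J(e)\supseteq[u,w]$ in
which $u$ and $w$ lead the two cells of its link. Then $e$ belongs to
$G_I$ exactly when $[u,w]\subseteq I\subseteq J(e)$.

For a link $\{A,B\}$ and a vertex $v\in A$, split the edges of this
link at $v$ into a \emph{left list} and a \emph{right list}, according
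to the side of $v$ on which the other endpoint lies. The endpoints in
the right list are records of the sequence of points of $B$ to the
right of $v$, read away from $v$. The same holds on the left. There
are $O(n^2)$ such sequences, and $O(n^3)$ sequences from
Observation~\ref{obs:chain}. Call the ranking \emph{good} if all of
them obey the $O(\log n)$ bound of Lemma~\ref{lem:records}. This has
probability at least $1-1/(2n)$.

Store each nonempty list in a fusion tree, keyed by position in the
attribute order. For $k$ keys and word size $W$, this takes $O(k)$
space and supports insertion, predecessor and successor in
$O(1+\log k/\log W)$ time \cite{PT14}. For a good ranking, this is
constant time. A perfect hash table maps a vertex and a level to the
nonempty lists of that vertex at that level. The space for all of this
is linear in the number of edges.

\begin{lemma}
\label{lem:time}
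Let the ranking be good, and let $\theta<1$. Deciding the next move of
a greedy walk in $G_I$ takes $K^{O(\delta)}\log\frac{2}{1-\theta}$
time.
\end{lemma}
\begin{proof}
Let $v$ be the current vertex and $L=d(q,v)$. If $L=0$, stop.
Otherwise, an edge along which the walk can move has length between
$(1-\theta)L$ and $2L$. By Observation~\ref{obs:links}(a), its level
satisfies $(1-\theta)L/5\le K2^i\le4L$. There are
$O(\log\frac2{1-\theta})$ such levels, and $v$ has $K^{O(\delta)}$
lists at each.

In a list, the ranks of the endpoints decrease with their distance
from $v$ in the attribute order. So only the entry farthest from $v$
among those inside $I$ can be a leader in $I$. One predecessor or
successor search finds it, and its label tells whether the edge is in
$G_I$. If it is, we evaluate the distance from its endpoint to $q$.
\end{proof}

\paragraph{Improving the dependence on $\eps$.}
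As in \cite{HRR25}, one can use a coarse graph before the accurate
one. Build $G$ for both $K=100$ and $K=100/\eps$, with the same cells
and ranks. First walk in the coarse graph with threshold $1/12$. By
Lemma~\ref{lem:step}(ii), every vertex visited is ready. By
Lemma~\ref{lem:far}, the walk comes within distance $24\ell$ of $q$
after $O(\log n)$ moves, and it can then make at most one more move.
Each move takes $2^{O(\delta)}$ time. A vertex that is ready for
$K=100$ is ready for every larger $K$. Hence, by Lemma~\ref{lem:near},
at most two moves in the accurate graph complete the query.

\subsection{Computing the graph}

\begin{lemma}
\label{lem:build}
The graph $G$ and its labels can be computed in
$K^{O(\delta)}n\log^2n$ expected time.
\end{lemma}
\begin{proof}
We first find the links. Compute a well-separated pair decomposition
with $s=1000K$. Given a link $\{A,B\}$ of level $i$, consider a pair
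$\{X,Y\}$ with $c_A\in X$ and $c_B\in Y$. The diameters of $X$ and $Y$
are at most $4K2^i/s<2^i/200$, so $X\subseteq A$ and $Y\subseteq B$ by
Lemma~\ref{lem:cells}(iii). It therefore suffices to take one point
from each side of each pair, and to test the cells of these two points
at the at most four levels allowed by
Observation~\ref{obs:links}(a). A cell is found in $O(\log n)$ time by
an ancestor search in the net-tree. Duplicates are removed by sorting.

Next, process the links by increasing level. Keep each current cell in
a balanced search tree, ordered by attribute and augmented with the
minimum rank of every subtree. When cells merge, insert the smaller
into the larger, for $O(n\log n)$ insertions overall. In $O(\log n)$
time, such a tree reports the next point of the cell, on either side
of a given position, whose rank is below a given value.

Consider a link $\{A,B\}$ with $|B|\le|A|$, and a point $w\in B$. Two
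searches give the largest window in which $w$ leads $B$. The edges of
the link at $w$ go exactly to the records of $A$ in this window, read
away from $w$ on either side. Each edge and its label cost $O(1)$
further searches. A link with $m$ edges thus takes
$O((|B|+m)\log n)$ time. As $|B|$ is at most the weight of the link,
Lemma~\ref{lem:weight} completes the proof.
\end{proof}

We redraw the ranks whenever the total number of edges exceeds twice
the bound on its expectation. A draw is accepted with probability at
least $1/2$, so the accepted ranking is good with probability at least
$1-1/n$. Combining Lemmas~\ref{lem:far} and~\ref{lem:near} with the
results of this section gives the following.

\begin{theorem}
\label{thm:main}
Let $P$ be a set of $n$ points of doubling dimension $\delta$, with
arbitrary attributes, and let $\eps\in(0,1/2]$. There is a
$(1+\eps)$-approximate greedy index for the windows of $P$, whose size
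and total space are $\eps^{-O(\delta)}n\log n$. For every window and
every query point, the walk makes $O(\log n)$ moves and takes
$\eps^{-O(\delta)}\log n$ time. With two graphs, the query time is
$2^{O(\delta)}\log n+\eps^{-O(\delta)}$.

A randomized algorithm builds the index in
$\eps^{-O(\delta)}n\log^2n$ expected time. The space bound and the
correctness of the answers always hold. The bounds on moves and query
time hold, for all queries simultaneously, with probability at least
$1-1/n$.
\end{theorem}

\section{A lower bound via bit reversal}
\label{sec:lower}

We count edges between the two halves of each dyadic window of a
bit-reversal sequence, much as Wilber \cite{Wil89} counts alternations
for binary search trees. Call an edge between two integers \emph{odd}
if their difference is odd.

\begin{lemma}
\label{lem:odd}
Let $H$ be a directed graph on $\{0,\dots,s-1\}\subseteq\mathbb{R}$,
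and let $c\ge1$. Suppose that the greedy walk in $H$ from a fixed
vertex returns a $c$-\ANN{} for every $q\in\mathbb{R}$. Then $H$ has
at least $(s-1)/3$ odd edges.
\end{lemma}
\begin{proof}
Put $\eta=1/(c+2)$. For $x\in\{0,\dots,s-2\}$, consider the queries
$q^-=x+\eta$ and $q^+=x+1-\eta$. Their only valid answers are $x$ and
$x+1$, respectively. Neither query is a multiple of $1/2$, so there
are no ties. The two walks start together and end apart. Let $v$ be
the last vertex of their common prefix. We charge $x$ to an odd edge
leaving $v$.

Suppose that one of the walks stops at $v$, by symmetry the walk for
$q^-$. Then $v=x$. The other walk moves to a vertex closer to $q^+$
than $x$ is, and the only such vertex is $x+1$. Charge the edge
$x\to x+1$. An edge is charged at most once in this way.

Otherwise the walks move to different out-neighbors $y^-$ and $y^+$ of
$v$. As the query slides along the line, the nearest out-neighbor of
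$v$ changes only at midpoints of consecutive out-neighbors. These
midpoints are multiples of $1/2$, and the only such multiple between
$q^-$ and $q^+$ is $x+\frac12$. So $y^-$ and $y^+$ are consecutive
out-neighbors, and $y^-+y^+=2x+1$. Hence one of $v\to y^-$ and
$v\to y^+$ is odd, and we charge it. An edge $v\to y$ is charged at
most twice in this way, because $x$ is determined by $y$ and the
out-neighbor of $v$ just before or just after $y$.
\end{proof}

\begin{theorem}
\label{thm:lower}
For every $n$ there is an assignment of attributes to
$P=\{0,\dots,n-1\}\subseteq\mathbb{R}$ such that, for every $c\ge1$,
every $c$-approximate greedy index for the windows of $P$ has
$\Omega(n\log n)$ edges.
\end{theorem}
\begin{proof}
We may assume $n=2^m$, by using the largest power of two available and
giving the remaining points larger attributes. Let the attribute of a
point be the reversal of its $m$-bit representation.

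For $1\le k\le m$, consider a window $I$ consisting of the $s=2^k$
points whose attributes have prescribed $m-k$ most significant bits.
These points share their $m-k$ least significant bits, so they form an
arithmetic progression. The next bit determines which half of the
window contains the point. Thus the two halves alternate along the
progression. After translating and scaling, Lemma~\ref{lem:odd} shows
that $G_I$ has at least $(s-1)/3\ge s/6$ edges between the two halves
of $I$.

Two points lie in opposite halves of exactly one such window, so no
edge is counted twice. There are $n/s$ windows for each $k$, which
gives at least $mn/6$ edges.
\end{proof}

\begin{remark}
The theorem concerns the indexes of Definition~\ref{def:index}. It
does not cover beam search, several independent walks, or walks that
leave the window.
\end{remark}

\begin{remark}[Window spanners]
The same bounds hold for graphs in which every window induces a
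$(1+\eps)$-spanner, for fixed $\eps$ and $\delta$. For the upper
bound, take $K=100/\eps$ and two points $u,w$ of a window $I$. By
Observation~\ref{obs:links}(b), $G_I$ has an edge $u'w'$ with $d(u,u')$
and $d(w,w')$ at most $d(u,w)/K$. By induction on the distance, $G_I$
has a path from $u$ to $w$ of length at most
$(1+2/K+2(1+\eps)/K)\,d(u,w)\le(1+\eps)\,d(u,w)$. For the lower bound,
take one of the rescaled windows above. Every two consecutive integers
are joined by a path of length less than $2$, that is, by an odd edge.
\end{remark}

\section{An index for arbitrary filters}
\label{sec:general}

Let $\F$ be any family of filters on $P$. A pair of points of
$Y\subseteq P$ is \emph{isolated in $Y$} if it equals $S\cap Y$ for
some $S\in\F$. These pairs are the edges of the Delaunay graph of the
set system, familiar from conflict-free coloring \cite{ELRS03}. The
\emph{density} of $\F$ is
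\[
\gamma=\max_{\emptyset\ne Y\subseteq P}
\frac{\text{number of pairs isolated in }Y}{|Y|}.
\]
It does not depend on the metric. As before, let $G$ be the union of
the graphs $G_S$ of Section~\ref{sec:one}, now over all $S\in\F$.

\begin{lemma}
\label{lem:general}
A link $\{A,B\}$ contributes $O(\gamma(|A|+|B|)\log n)$ edges to $G$
in expectation.
\end{lemma}
\begin{proof}
Fix $1\le a\le|A|$ and $1\le b\le|B|$. Let $A'$ consist of the $a$
points of smallest rank in $A$, and let $u$ be the point of largest
rank in $A'$. Define $B'$ and $w$ in the same way from $B$ and $b$. If
$u$ and $w$ lead $A$ and $B$ in a filter $S$, then
$S\cap(A'\cup B')=\{u,w\}$. So the pair is isolated in $A'\cup B'$.

Conditioned on the sets $A'$ and $B'$, the pair $(u,w)$ is uniform in
$A'\times B'$, and at most $\gamma(a+b)$ of these $ab$ pairs are
isolated. Thus $uw$ is an edge of the link with probability at most
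$\gamma(1/a+1/b)$. Summing over $a$ and $b$ proves the claim.
\end{proof}

\begin{theorem}
\label{thm:general}
Let $P$ be a set of $n$ points with doubling dimension $\delta$ and
spread $\Psi$, and let $\F$ be a family of filters of density
$\gamma$.
\begin{enumerate}[label=(\roman*)]
\item There is a $(1+\eps)$-approximate greedy index for $(P,\F)$ of
size $\eps^{-O(\delta)}\gamma n\log n\log\Psi$. Every walk makes
$O(\log(n|\F|))$ moves. At a vertex at distance $L$ from the query,
only edges of length between $\eps L/4$ and $2L$ need to be inspected,
and the vertex has $\eps^{-O(\delta)}$ such edges in $G_S$.
\item There is a nonempty $Y\subseteq P$ such that every greedy index
for $Y$, with the nonempty sets $S\cap Y$ as filters and with any
approximation factor, has at least $\gamma|Y|$ edges.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take $K=100/\eps$ and $\theta=1-\eps/4$. By
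Observation~\ref{obs:links}(a), only $O(\log\Psi)$ levels have links.
By Observation~\ref{obs:links}(c), the sum of $|A|+|B|$ over the links
of one level is $K^{O(\delta)}n$. Lemma~\ref{lem:general} now gives
the size bound in expectation. Apply Lemma~\ref{lem:records} to the at
most $n|\F|$ sequences of Observation~\ref{obs:chain}. With positive
probability, the size is at most twice its expectation and
$N(t,S)=O(\log(n|\F|))$ for all $t\in S\in\F$.
Lemmas~\ref{lem:far} and~\ref{lem:near} then give correctness and the
number of moves. The edges of the stated lengths come from
$O(\log\frac1\eps)$ levels, and a vertex of $G_S$ has $K^{O(\delta)}$
edges of each level.

(ii) Take a set $Y$ attaining the density. Each isolated pair is a
filter. If the query is the point of this pair that is not the start
vertex, the walk must reach it, so the two points are joined by an
edge.
\end{proof}

\begin{remark}[Examples]
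Suppose that the attributes are points in the plane.
\begin{enumerate}[label=(\Alph*)]
\item For disks and halfplanes, the isolated pairs form a planar
graph, so $\gamma\le3$.

\item For ranges $[x_1,x_2]\times(-\infty,y]$, we have $\gamma\le2$.
Indeed, let $u$ be a highest point of an isolated pair. Among the
points of $Y$ that are no higher than $u$, the other point of the pair
is next to $u$ in the horizontal order. These ranges include
quadrants. Representing an interval by its two endpoints, and
reflecting the axes as needed, each of the predicates ``contains'',
``is contained in'' and ``overlaps'' the query interval becomes a
quadrant.

\item For axis-parallel rectangles, take the $n=2m$ attributes
$(i,-i)$ and $(m+j,m-j)$, where $1\le i,j\le m$. The rectangle spanned
by one point of each kind contains no other point. So every greedy
index has at least $n^2/4$ edges, whatever the metric.
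\end{enumerate}
\end{remark}

\begin{remark}[Finding the edges]
Theorem~\ref{thm:general} does not bound the time needed to retrieve
the edges of $G_S$, which depends on how the filters are given.
Suppose that every subset of $P$ has a linear-size structure that
tests in time $Q$ whether a filter meets it. Store $P$, and each cell
that has a link, in a balanced binary tree ordered by rank, with such
a structure at every node. This takes $O(n\log n\log\Psi)$ space, and
one descent finds a leader in $O(Q\log n)$ time. Together with a table
of the cells and links of each level, it answers a query in
$\eps^{-O(\delta)}Q\log n\log(n|\F|)$ time. For disks, point location
in a Voronoi diagram gives $Q=O(\log n)$, and $|\F|=O(n^3)$.
\end{remark}

\begin{thebibliography}{GHSV26}
\small

\bibitem[BDG+14]{BDG14}
M.~J. Bannister, W.~E. Devanny, M.~T. Goodrich, J.~A. Simons, and
L.~Trott. Windows into geometric events: Data structures for
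time-windowed querying of temporal point sets. \emph{CCCG}, 2014.

\bibitem[Coh97]{Coh97}
E.~Cohen. Size-estimation framework with applications to transitive
closure and reachability. \emph{J. Comput. Syst. Sci.}, 55(3), 1997.

\bibitem[CS89]{CS89}
K.~L. Clarkson and P.~W. Shor. Applications of random sampling in
computational geometry, II. \emph{Discrete Comput. Geom.}, 4, 1989.

\bibitem[ELRS03]{ELRS03}
G.~Even, Z.~Lotker, D.~Ron, and S.~Smorodinsky. Conflict-free
colorings of simple geometric regions with applications to frequency
assignment in cellular networks. \emph{SIAM J. Comput.}, 33(1), 2003.

\bibitem[ELY+24]{ELY24}
J.~Engels, B.~Landrum, S.~Yu, L.~Dhulipala, and J.~Shun. Approximate
nearest neighbor search with window filters. \emph{ICML}, 2024.

\bibitem[GGN06]{GGN06}
J.~Gao, L.~J. Guibas, and A.~Nguyen. Deformable spanners and
applications. \emph{Comput. Geom.}, 35, 2006.

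\bibitem[GHSV26]{GHSV26}
J.~Giliberti, S.~Har-Peled, J.~Sauer, and A.~Vakilian. Graph-based
nearest-neighbor search without the spread. arXiv:2602.06633, 2026.

\bibitem[HM06]{HM06}
S.~Har-Peled and M.~Mendel. Fast construction of nets in
low-dimensional metrics and their applications. \emph{SIAM J.
Comput.}, 35(5), 2006.

\bibitem[HRR25]{HRR25}
S.~Har-Peled, B.~Raichel, and E.~W. Robson. The road to the closest
point is paved by good neighbors. arXiv:2509.23966, 2025.

\bibitem[IX23]{IX23}
P.~Indyk and H.~Xu. Worst-case performance of popular approximate
nearest neighbor search implementations: Guarantees and limitations.
\emph{NeurIPS}, 2023.

\bibitem[KR02]{KR02}
D.~R. Karger and M.~Ruhl. Finding nearest neighbors in
growth-restricted metrics. \emph{STOC}, 2002.

\bibitem[LT25]{LT25}
S.~Lu and Y.~Tao. Proximity graphs for similarity search: Fast
construction, lower bounds, and Euclidean separation.
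arXiv:2509.07732, 2025.

\bibitem[LYZ+26]{LYZ26}
S.~Liang, Z.~Yin, Q.~Zhang, R.~Li, G.~Wang, K.~Xue, D.~Wang, and
X.~Li. Efficient graph indexing for interval-aware vector search.
arXiv:2606.11789, 2026.

\bibitem[PT14]{PT14}
M.~P\u{a}tra\c{s}cu and M.~Thorup. Dynamic integer sets with optimal
rank, select, and predecessor search. \emph{FOCS}, 2014.

\bibitem[SA96]{SA96}
R.~Seidel and C.~R. Aragon. Randomized search trees.
\emph{Algorithmica}, 16, 1996.

\bibitem[Wil89]{Wil89}
R.~Wilber. Lower bounds for accessing binary search trees with
rotations. \emph{SIAM J. Comput.}, 18(1), 1989.

\bibitem[XGG+24]{XGG24}
Y.~Xu, J.~Gao, Y.~Gou, C.~Long, and C.~S. Jensen. iRangeGraph:
Improvising range-dedicated graphs for range-filtering nearest
neighbor search. \emph{Proc. ACM Manag. Data}, 2(6), 2024.

\bibitem[ZLDW26]{ZLDW26}
Z.~Zou, R.-H. Li, Q.~Dai, and G.~Wang. Geo-filtered approximate
nearest-neighbor search on a single proximity graph.
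arXiv:2610.34109, 2026.

\bibitem[ZQZ+24]{ZQZ24}
C.~Zuo, M.~Qiao, W.~Zhou, F.~Li, and D.~Deng. SeRF: Segment graph for
range-filtering approximate nearest neighbor search. \emph{SIGMOD},
2024.

\bibitem[ZYL+26]{ZYL26}
Z.~Zou, Z.~Yin, R.-H. Li, H.~Qin, Q.~Dai, and G.~Wang. RNSG: A
range-aware graph index for efficient range-filtered approximate
nearest neighbor search. arXiv:2603.12913, 2026.

\end{thebibliography}
\end{document}
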